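\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\newcommand{\floor}[1]{{\left\lfloor{#1}\right\rfloor}}
\newcommand{\ceil}[1]{{\left\lceil{#1}\right\rceil}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Largest Critical Distance of a Distance-Uniform Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $\epsilon$-distance-uniform with critical distance $d$ if every vertex is at distance exactly $d$ from at least a $(1-\epsilon)$-fraction of the vertices. Let $D(n,\epsilon)$ be the largest possible $d$ for a graph on $n$ vertices. Lavrov, Loh and Messegu\'e determined $\log D$ up to a constant factor for $\epsilon\le 1/\log n$. For constant $\epsilon$, their bounds leave open whether $D$ is polynomial in $n$. We show that it is not: $D=2^{(1+o(1))\log n/\log\log n}$ for every fixed $\epsilon\in(0,1)$. More generally, we find the order of $\log D$ for all $\epsilon$, and its asymptotic value whenever $\epsilon$ and $1-\epsilon$ are both $n^{-o(1)}$. For all $\frac1n\le\epsilon\le\frac12$ we prove the finer estimate
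\[
\log D=\frac{\log n}{\log R-\log\log R-\log\log\log R+O(1)}+O(1),\qquad R=\Theta(\epsilon^{-1}\log n).
\]
\end{abstract}

\section{Introduction}

An $n$-vertex graph is \emph{$\epsilon$-distance-uniform} with \emph{critical distance} $d\ge1$ if each of its vertices has at least $(1-\epsilon)n$ vertices at distance exactly $d$. We write $D(n,\epsilon)$ for the largest critical distance of such a graph. Throughout, $\frac1n\le\epsilon\le1-\frac1n$, and $\log$ denotes the logarithm to base $2$. The complete graph shows that $D(n,\epsilon)\ge1$, and $D(n,\epsilon)$ is nondecreasing in $\epsilon$. When $\epsilon<\frac12$ the diameter lies between $d$ and $2d$, so $D$ also gives the largest diameter to within a factor of two.

\subsection{Network creation games and distance uniformity}

In the network creation game of Fabrikant et al.\ \cite{fabrikant03}, the vertices of a graph buy edges in order to be close to one another, and the inefficiency of an equilibrium is controlled by its diameter. Alon, Demaine, Hajiaghayi and Leighton \cite{alon13} introduced distance uniformity to study this diameter in a variant of the game. They also considered \emph{distance-almost-uniform} graphs, in which both $d$ and $d+1$ are allowed as distances.

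Constant values of $\epsilon$, including values above $\frac12$, arise naturally here. \`Alvarez and Messegu\'e \cite{alvarez17} showed that, for a range of edge prices, the fourth power of a Nash equilibrium is distance-almost-uniform with a constant $\epsilon>\frac45$. In the other direction, Schlegel \cite{schlegel26} recently turned distance-uniform graphs of large diameter into inefficient equilibria of the max-distance game.

\subsection{Previous results on distance uniformity}

Alon et al.\ proved a logarithmic bound on the diameter for Cayley graphs of Abelian groups with $\epsilon<\frac14$, and conjectured a logarithmic bound in general. Lavrov, Loh and Messegu\'e \cite{llm19} refuted the conjecture. For integers $r>k\ge1$ they constructed a \emph{Hanoi graph} on $r^k$ vertices which is $\frac{k^2}{r}$-distance-uniform with critical distance $2^k-1$. They also showed that tripling the radius of a ball multiplies the minimum volume by $\epsilon^{-1}$. Their resulting bounds are
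\[
2^{\Omega(\log n/\log\epsilon^{-1})}\le D(n,\epsilon)\le 3^{\log n/\log\epsilon^{-1}},
\]
where the lower bound requires $\epsilon\le1/\log n$. We know of no later improvement.

Two gaps remain. For constant $\epsilon$, as pointed out in \cite{llm19}, the upper bound is a power of $n$, while the lower bound is only $2^{\Omega(\log n/\log\log n)}$. And even for very small $\epsilon$, the construction grows with base $2$ while the upper bound has base $3$.

\subsection{Our results}

We close both gaps. Put
\[
\lambda=\log\frac1{1-\epsilon},\qquad R=\frac{\log n}{\lambda},\qquad Q=\frac{R}{\log R\,\log\log R},
\]
where $Q$ is used only when $R$ is large. We always have $R\ge1$. If $\epsilon\le\frac12$, then $\epsilon\le\lambda\le2\epsilon$, so $R\ge\log n$ and $R=\Theta(\epsilon^{-1}\log n)$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $R_0$ such that, whenever $R\ge R_0$,
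\[
\log D(n,\epsilon)\le\frac{\log n}{\log Q-7}+2.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n$ be larger than a suitable absolute constant.
\begin{enumerate}
\item[(a)] If $\epsilon\le\frac12$, then $\displaystyle\log D(n,\epsilon)\ge\frac{\log n}{\log Q+10}-5$.
\item[(b)] If $\epsilon\ge\frac12$, then $\displaystyle\log D(n,\epsilon)\ge\frac{\log n}{\log(6R)}-5$.
\end{enumerate}
\end{theorem}

Since $\log Q\sim\log R$ as $R\to\infty$, these theorems, together with $1\le D<n$ and monotonicity in $\epsilon$, give the following.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] Throughout the range $\frac1n\le\epsilon\le1-\frac1n$, we have $\log(2D)=\Theta(\log n/\log(2R))$.
\item[(ii)] If $\epsilon$ and $1-\epsilon$ are both $n^{-o(1)}$, then $\log D=(1+o(1))\log n/\log R$.
\item[(iii)] For every fixed $\epsilon\in(0,1)$,
\[
\log D=\frac{\log n}{\log\log n-\log\log\log n-\log\log\log\log n+O_\epsilon(1)}.
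\]
\item[(iv)] If $\epsilon\le2^{-\sqrt{\log n}}$, then $D=\Theta(2^{\log n/\log Q})$.
\end{enumerate}
\end{cor}

When $\epsilon$ is a power of $n$, we can usually find $D$ exactly, and the Hanoi graphs are optimal.

\begin{theorem}\label{thm:exact}
Fix $0<\alpha<1$ with $1/\alpha$ not an integer. Then $D(n,n^{-\alpha})=2^{\floor{1/\alpha}}-1$ for all large $n$.
\end{theorem}

For the upper bound, we walk toward a sequence of random targets, roughly halving the step length each time, and show that the endpoint nearly determines all the targets and their order. The order is what produces the factor $\log n$ in $R$. The argument is related to the annular decay of doubling measures on length spaces \cite{buckley99,colding98,tessera07}, but it needs no doubling hypothesis. It also applies to distance-almost-uniform graphs.

The upper bound proof recovers the order of the targets only up to blocks of length about $\log\log R$. One might take the resulting factor $\log\log R$ in $Q$ for a defect of the proof. Theorem~\ref{thm:lower}(a) shows that it belongs there: we construct graphs that do forget the order inside such blocks.

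We do not determine the bounded term in the denominator. When $\epsilon\to1$, our bounds are shown to agree only in the senses of Corollary~\ref{cor:main}(i) and (ii).

\section{Upper bound}

In this section $G$ is an $n$-vertex $\epsilon$-distance-uniform graph with critical distance $d$. Fix a shortest path between every ordered pair of vertices in the same component. To \emph{move $s$ steps toward $y$} is to follow the first $s$ edges of the fixed path from the current vertex to $y$.

We begin with a short form of the argument, which already replaces the base $3$ by $2$.

\begin{lemma}\label{lem:simple}
If $k=\floor{\log d}+1$, then $n\ge(\epsilon^{-1}-1)^k$.
\end{lemma}

\begin{proof}
Start at a fixed vertex. For $i=k,k-1,\dots,1$ in turn, choose a vertex $y_i$ at distance $d$ from the current vertex, and move $2^{i-1}\le d$ steps toward it. There are at least $((1-\epsilon)n)^k$ possible sequences $(y_k,\dots,y_1)$.

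The moves after the move toward $y_i$ have total length $2^{i-1}-1$. So the endpoint $z$ satisfies
\[
\dist(z,y_i)\le(d-2^{i-1})+(2^{i-1}-1)<d
\]
for every $i$. At most $\epsilon n$ vertices are this close to $z$, and therefore at most $(\epsilon n)^k$ sequences end at $z$. Hence $n(\epsilon n)^k\ge((1-\epsilon)n)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $k=\floor{1/\alpha}$, so that $\frac1{k+1}<\alpha<\frac1k$. For large $n$ we have $(n^\alpha-1)^{k+1}>n$, and Lemma~\ref{lem:simple} gives $d<2^k$. Conversely, take the Hanoi graph with $r=\floor{n^{1/k}}$, and duplicate $n-r^k\le r^k$ of its vertices. From any vertex, at most $2k^2r^{k-1}\le n^{1-\alpha}$ vertices fail to be at distance $2^k-1$.
\end{proof}

If the step lengths decrease slightly faster, then the targets lie in almost disjoint annuli around the endpoint. These annuli must share the $\epsilon n$ exceptional vertices, so a typical one is much smaller than $\epsilon n$. The next lemma makes this precise, in a form that remains useful for $\epsilon$ close to $1$.

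\begin{lemma}\label{lem:annuli}
Let $\ell$ and $m$ be positive integers with $(2+2^{1-\ell})^m\le d$. Then
\[
n\ge\left(\frac{m}{16(\ell+3)\lambda}\right)^m.
\]
\end{lemma}

\begin{proof}
Put $h=\ell+3$ and $\delta=2^{1-\ell}$. We may assume that $m\ge16h\lambda$. Let $S_i=0$ for $i\le0$, and for $i\ge1$ define
\[
s_i=\floor{(1+\delta)S_{i-1}}+1,\qquad S_i=S_{i-1}+s_i,\qquad\rho_i=2^{-\ell}S_{i-1}.
\]
We have $S_i+1\le(2+\delta)(S_{i-1}+1)$, so $S_m<d$. We also have $S_i\ge2S_{i-1}$, and so
\begin{equation}\label{eq:scales}
4S_{i-h}\le\rho_i\le S_{i-1},\qquad s_i-S_{i-1}>2\rho_i.
\end{equation}
For a vertex $x$ and $\rho\ge0$, let
\[
W(x,\rho)=\{y:\ d-\rho\le\dist(x,y)\le d+\rho\}.
\]
Each such set has at least $2^{-\lambda}n$ elements, and $W(x',\rho)\subseteq W(x,\rho+\dist(x,x'))$.

Consider the following random process. Its state is a pair $(x,i)$. It starts at a fixed vertex with $i=m$, and stops once $i\le0$.
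\begin{itemize}
\item If $|W(x,\rho_i)|<\frac12|W(x,3S_i)|$, we \emph{skip}: the new state is $(x,i-h)$.
\item Otherwise, choose $y_i\in W(x,\rho_i)$ uniformly at random, and move $s_i$ steps toward it, to a vertex $x'$. This is possible because $d-\rho_i\ge S_i-S_{i-1}=s_i$. The new state is $(x',i-1)$.
\end{itemize}
A move does not increase $|W(x,3S_i)|$, because $3S_{i-1}+s_i\le3S_i$. A skip at least halves it, by \eqref{eq:scales}. So there are at most $\lambda$ skips, and the set $J\subseteq\{1,\dots,m\}$ of indices at which we move has size at least $m-h\lambda$.

Let $z$ be the final vertex. Fix $i\in J$, and let $x$ be the vertex at which $y_i$ was chosen. Then $\dist(x,z)\le S_i$, and the later moves have total length at most $S_{i-1}$. By \eqref{eq:scales},
\[
d-2S_i\le d-\rho_i-S_i\le\dist(z,y_i)\le d+\rho_i-s_i+S_{i-1}<d-\rho_i\le d-2S_{i-h}.
\]
Thus $y_i\in W(z,2S_i)\setminus W(z,2S_{i-h})$. Writing $\phi_j=|W(z,2S_j)|$, this set has $\phi_i-\phi_{i-h}$ elements. Moreover, $y_i$ was chosen uniformly from a set of size at least $\frac12|W(x,3S_i)|\ge\frac12\phi_i$.

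A run of the process is determined by $J$ and $(y_i)_{i\in J}$. So the probability $P(z,J)$ of any given outcome $(z,J)$ satisfies
\[
P(z,J)\le\prod_{i\in J}2\left(1-\frac{\phi_{i-h}}{\phi_i}\right).
\]
Since $2^{-\lambda}n\le\phi_j\le n$ for all $j$, telescoping gives
\[
\sum_{i=1}^m\left(1-\frac{\phi_{i-h}}{\phi_i}\right)\le\sum_{i=1}^m\ln\frac{\phi_i}{\phi_{i-h}}\le h\lambda.
\]
Let $\zeta=m/(4h\lambda)\ge4$. By the AM--GM inequality and $|J|\ge m-h\lambda\ge m/2$,
\[
P(z,J)\le\left(\frac{2h\lambda}{|J|}\right)^{|J|}\le\zeta^{-m+h\lambda}=\left(\zeta^{-1}\zeta^{1/(4\zeta)}\right)^m\le(2/\zeta)^m.
\]
There are at most $n2^m$ outcomes, and their probabilities sum to $1$. Hence $n\ge(\zeta/4)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\ell=\ceil{\log\log R}$, and put $\beta=\log(2+2^{1-\ell})$ and $m=\floor{(\log d)/\beta}$. For large $R$ we have $\ell+3\le2\log\log R$ and
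\[
\beta\le1+\frac2{\log R}\le\frac{\log Q-5}{\log Q-7}\le2.
\]
We claim that $m\le\log n/(\log Q-5)$. This is clear if $m\le\log n/\log R$. Otherwise $m/\lambda>R/\log R$, and Lemma~\ref{lem:annuli} gives $n\ge(Q/32)^m$, which proves the claim. Therefore
\[
\log d<\beta(m+1)\le\frac{\log n}{\log Q-7}+2.\qedhere
\]
\end{proof}

For a distance-almost-uniform graph, replace $d+\rho$ by $d+1+\rho$ in the definition of $W$, and take $s_i=\floor{(1+\delta)S_{i-1}}+2$. Then $s_i-S_{i-1}>2\rho_i+1$ and $S_m<2(2+\delta)^m$, so the same proof gives Lemma~\ref{lem:annuli} with $d/2$ in place of $d$. Theorem~\ref{thm:upper} therefore holds for these graphs as well, with additive constant $3$.

\section{Lower bound}

As in \cite{llm19}, our graphs are state graphs of a game. Our game records directly how close the current vertex is to each of $r$ targets.

\subsection{The counter game}

There are $r\ge2$ counters, indexed by the \emph{letters} $1,\dots,r$. An opponent names a letter. We must raise that counter by one, and we may change each other counter by at most one. Our aim is to use few states, each with few nonzero counters.

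Write $\e_a$ for the unit vectors of $\mathbb Z^r$, and $\one_B=\sum_{b\in B}\e_b$. A \emph{$c$-move} from $x$ is a vector $x'$ with $x'_c=x_c+1$ and $\|x'-x\|_\infty\le1$. A \emph{board of height $s$} is a finite nonempty set $X\subset\mathbb Z_{\ge0}^r$ such that, for every letter $c$, every $x\in X$ other than the \emph{corner} $s\e_c$ has a $c$-move in $X$. A board is \emph{full} if it also contains $0$ and all \emph{side points} $y\e_b+(s-y)\e_a$, where $a\ne b$ and $0\le y\le s$.

Let $G(X)$ be the graph on $X$ in which distinct vectors are adjacent if they differ by at most one in every coordinate. Since $X$ is finite, repeated $c$-moves must end at $s\e_c$. No edge changes a coordinate by more than one, so
\begin{equation}\label{eq:dist}
\dist(x,s\e_c)=s-x_c\qquad\text{in }G(X).
\end{equation}
We will add \emph{copies} of vertices to a graph. This means replacing each vertex by a clique, and each edge by a complete bipartite graph. Distances between copies of distinct vertices are the same as before.

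\begin{lemma}\label{lem:graph}
Let $X$ be a board of height $s$ whose vectors have at most $\sigma$ nonzero entries. If $n\ge r|X|$ and $\epsilon\ge(\sigma+1)/r$, then $D(n,\epsilon)\ge s$.
\end{lemma}

\begin{proof}
Add $n-|X|$ new copies of corners to $G(X)$, distributed as evenly as possible. Since $|X|\ge r$, each corner gets at most $n/r$ new copies. By \eqref{eq:dist}, a copy of $x$ is at distance $s$ from all copies of $s\e_c$ whenever $x_c=0$. This leaves at most $|X|+\sigma n/r\le\epsilon n$ vertices.
\end{proof}

A first example is
\[
Y_k=\Big\{\sum_{i=0}^{k-1}2^i\e_{w_i}:\ w_0,\dots,w_{k-1}\in\{1,\dots,r\}\Big\},
\]
a board of height $2^k-1$ with $r^k$ elements. To make a $c$-move, find the least $i$ with $w_i\ne c$, say $w_i=a$. Replace $w_i$ by $c$, and all of $w_0,\dots,w_{i-1}$ by $a$. The vector changes by $\e_c-\e_a$. These are the moves of the Sierpi\'nski graph of Klav\v zar and Milutinovi\'c \cite{klavzar97}, a close relative of the Hanoi graph. This board is enough for the leading term of Theorem~\ref{thm:lower}(a), but not for the factor $\log\log R$.

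A second strategy lowers every counter that it can, like the decrement step in the frequent-items algorithm of Misra and Gries \cite{misra82}. Let $x^c$ be the vector obtained from $x$ by raising $x_c$ by one and lowering every other nonzero entry by one. To analyze this strategy, put $\omega(0)=0$ and $\omega(\nu)=2^{\nu-1}$ for $\nu\ge1$, and define
\[
\Phi(x)=\sum_{j\ge1}\omega\big(|\{a:x_a\ge j\}|\big).
\]
This potential is symmetric in the letters and monotone in each entry. It is at least the largest entry, and it equals the sum of the entries if at most two are nonzero. Also, $|\supp x|\le\log\Phi(x)+1$ for $x\ne0$.

\begin{lemma}\label{lem:potential}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is a multiple of $\e_c$, then $\Phi(x^c)=\Phi(x)+1$. Otherwise $\Phi(x^c)\le\Phi(x)$.
\item[(b)] Let $p$ have support $A$ of size $L\ge1$, let $1\le t\le\min_{a\in A}p_a$, and let $b\notin A$. Then
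\[
\Phi(p+t\e_b)\ge2^Lt+\big(\max_ap_a-t\big),
\]
and $\Phi(p+(t-y)\e_b+y\e_a)\le\Phi(p+t\e_b)$ for all $a\in A$ and $0\le y\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\Delta(\nu)=\omega(\nu+1)-\omega(\nu)=\max\{1,\omega(\nu)\}$ is nondecreasing in $\nu$.

(a) Let $\nu_j$ be the number of letters $a\ne c$ with $x_a\ge j$. Then
\[
\Phi(x)=\sum_{j\ge1}\omega(\nu_j)+\sum_{j=1}^{x_c}\Delta(\nu_j),\qquad
\Phi(x^c)=\sum_{j\ge2}\omega(\nu_j)+\sum_{j=2}^{x_c+2}\Delta(\nu_j).
\]
So $\Phi(x^c)-\Phi(x)=\Delta(\nu_{x_c+1})+\Delta(\nu_{x_c+2})-\Delta(\nu_1)-\omega(\nu_1)$. This equals $1$ if $\nu_1=0$, and is at most $0$ if $\nu_1\ge1$.

(b) In the sum defining $\Phi(p+t\e_b)$, each $j\le t$ contributes $2^L$, and each $j$ with $t<j\le\max_ap_a$ contributes at least $1$. For the second claim, each of the $y$ units removed from counter $b$ lowers $\Phi$ by $\Delta(L)$. Each unit then added to counter $a$ raises $\Phi$ by at most $\Delta(L)$, since the support never has more than $L+1$ letters.
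\end{proof}

\subsection{Forgetting the order}

In $Y_k$, doubling the height multiplies the number of states by $r$. We now reduce this factor to $O(r/\log\log r)$.

\begin{prop}\label{prop:board}
Let $r$ be sufficiently large, and put $L=\floor{\frac12\log\log r}$ and $\Lambda=50r/L$. For every $k\ge0$ there is a board of height $2^k$ with at most $r^2\Lambda^k$ elements, each having at most $2k+1$ nonzero entries.
\end{prop}

We will cover the board by translates of smaller boards. If a translate is based at $L$ equal counters, it is specified by an unordered set of $L$ letters, which saves a factor of $L!$. If the $L$ counters are far from equal, the potential forces the translate to be a little shorter, and this more than pays for listing their values. If they are nearly equal, we level them first.

\begin{proof}
Let $\gamma=\log\Lambda$. For large $r$,
\begin{equation}\label{eq:gamma}
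\tfrac12\,4^L\le\gamma\le4^{L+1},\qquad r\ge2^{4^L}.
\end{equation}
Consider all heights $s$ that are a power of two times a positive integer less than $2^{4L+1}$. We prove by induction on $s$ that there is a full board of height $s$ with at most $r^2s^\gamma$ elements, each having at most $2\log s+1$ nonzero entries. The case $s=2^k$ is the proposition.

If $s<2^{4L+1}$, take $\{x\in\mathbb Z_{\ge0}^r:\Phi(x)\le s\}$. By Lemma~\ref{lem:potential}(a) this is a full board. Its vectors have at most $\log s+1$ nonzero entries, so its size is at most
\[
(r(s+1))^{\log s+1}\le rs^\gamma\,2^{O(L^2)}\le r^2s^\gamma.
\]
Otherwise write $s=Mv$, where $2^{4L}\le M<2^{4L+1}$ and $v$ is a power of two. For $1\le m<M$, let $X_m$ be the full board of height $mv$ given by induction. Put $u=2^{3L-6}$, and call an integer $t$ \emph{tight} if $2^Lt>M-u$. A tight $t$ is greater than $u$.

\emph{Anchors.} A vector $g\in\mathbb Z_{\ge0}^r$ is an \emph{anchor} if it has one of the following two types.
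\begin{enumerate}
\item[I.] $|\supp g|\le L+1$ and $\Phi(g)\le M-1$.
\item[II.] $g=p+(t-y)\e_b+y\e_c$, where $A=\supp p$ has $L$ elements, $b$ and $c$ are distinct letters outside $A$, the integer $t$ is tight, and
\[
1\le y\le u,\qquad\Phi(p+t\e_b)\le M-1,\qquad t\le p_a\le t+u-y\quad\text{for all }a\in A.
\]
\end{enumerate}
An anchor has at most $L+2$ nonzero entries, all less than $M$. So there are at most $(rM)^{L+2}$ anchors.

\emph{Cells.} Our board will be a union of \emph{cells} of two kinds. A cell \emph{serves} the pair $(g,a)$ if it contains both $v(g+\e_a)$ and an $a$-move from that point.

A \emph{plain cell} is a set $C(p,m)=vp+X_m$ such that $p+(m-1)\e_{a'}$ is an anchor for every letter $a'$. Since $X_m$ contains its side points, this cell serves $(g,a)$ whenever
\[
g+\e_a=p+y\e_b+(m-y)\e_a\qquad\text{with }b\ne a\text{ and }1\le y\le m.
\]
Next, suppose that $g$ and $g'=g+\e_a-\one_B$ are anchors, where $B\subseteq\supp g\setminus\{a\}$. If $B\ne\emptyset$, fix $b_0\in B$, and let $\pi_B(x)$ be the vector $x$ with each coordinate in $B$ overwritten by $x_{b_0}$. Let $\pi_\emptyset$ be the identity. The \emph{transit cell} from $g$ to $g'$ is $vg'+\pi_B(X_1)$. The map $\pi_B$ sends $c$-moves to $c$-moves for $c\notin B$, and it sends $b_0$-moves to $c$-moves for every $c\in B$. The transit cell contains $v(g+\e_a)=v(g'+\one_B)$, which comes from the point $v\e_{b_0}$ of $X_1$, or from $0$ if $B=\emptyset$. That point is not $v\e_a$, so the cell serves $(g,a)$.

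We use the cell $C(g,1)$ for every anchor $g$. In addition, for every anchor $g$ and letter $a$ with $g\ne(M-1)\e_a$, we use one cell that serves $(g,a)$, chosen as follows.
\begin{enumerate}
\item[1.] \emph{$g$ has type I and $|\supp g\cup\{a\}|\le L+1$.} By Lemma~\ref{lem:potential}(a), $g^a$ has type I. Use the transit cell from $g$ to $g^a$.

\item[2.] \emph{$g$ has type I, $|\supp g|=L+1$, and $a\notin\supp g$.} Write $g=p+t\e_b$, where $t=g_b$ is a smallest nonzero entry. By symmetry and Lemma~\ref{lem:potential}(b), $p+t\e_{a'}$ has type I for every letter $a'$.
\begin{enumerate}
\item[(a)] If $t$ is not tight, use $C(p,t+1)$.
\item[(b)] If $t$ is tight, Lemma~\ref{lem:potential}(b) shows that every entry of $p$ is less than $t+u$. So $g'=p+(t-1)\e_b+\e_a$ has type II. Use the transit cell from $g$ to $g'$.
\end{enumerate}

\item[3.] \emph{$g=p+(t-y)\e_b+y\e_c$ has type II}, with $A=\supp p$.
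\begin{enumerate}
\item[(a)] If $a\ne c$, use $C(p+(t-y)\e_b,\,y+1)$. This is a plain cell: the vector $p+(t-y)\e_b+y\e_{a'}$ has type II if $a'\notin A\cup\{b\}$, and it has type I otherwise, by Lemma~\ref{lem:potential}(b).
\item[(b)] If $a=c$ and $y<u$, obtain $p'$ from $p$ by lowering by one each entry that exceeds $t$. Then $g'=p'+(t-y-1)\e_b+(y+1)\e_c$ has type II. Use the transit cell from $g$ to $g'$.
\item[(c)] If $a=c$ and $y=u$, then $p=t\one_A$. Use $C(t\one_A,t+1)$. This is a plain cell as in case~2, and it serves $(g,a)$ because $g+\e_a=t\one_A+(t-u)\e_b+(u+1)\e_a$ with $t>u$.
\end{enumerate}
\end{enumerate}
Let $X$ be the union of all these cells.

\emph{The set $X$ is a full board.} Suppose that a point $x$ of some cell has no $c$-move within that cell. There are three possibilities.
\begin{itemize}
\item The cell is $C(p,m)$, and $x=v(g+\e_c)$ for the anchor $g=p+(m-1)\e_c$.
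\item The cell is a transit cell from $g$ to $g'$ with $c\notin B$, and $x=v(g'+\e_c)$.
\item The cell is a transit cell from $g$ to $g'=g+\e_a-\one_B$ with $c\in B$, and $x=v(g+\e_a)$.
\end{itemize}
In the first two situations, either $x=s\e_c$ or one of the cells chosen above supplies a $c$-move. In the third, $c\ne a$, so $C(g,1)$ supplies one. Thus $X$ is a board of height $s$.

We have $0\in C(0,1)$. Given a side point $y\e_b+(s-y)\e_a$, write $y=y_1v+y_0$ with $0\le y_1\le M-1$ and $0\le y_0\le v$. The point lies in $C(g,1)$ for the anchor $g=y_1\e_b+(M-1-y_1)\e_a$. So $X$ is full.

\emph{The size of $X$.} A cell built from $X_m$ has at most $r^2s^\gamma(m/M)^\gamma$ points. Call $(m/M)^\gamma$ its \emph{weight}. We must show that the distinct cells have total weight at most $1$. We split them into three classes, and use $2^\gamma=\Lambda$ and \eqref{eq:gamma} in each.

The cells not arising in cases 2(a) and 3(c) have $m\le u+1\le2^{-L-5}M$. There are at most $(r+1)(rM)^{L+2}\le(rM)^{L+3}$ of them, so their total weight is at most
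\[
(rM)^{L+3}\Lambda^{-L-5}\le(ML)^{L+5}r^{-2}=2^{O(L^2)}r^{-2}.
\]
In case 2(a), we have
\[
m=t+1\le2^{-L}(M-u+2^L)\le2^{-L}(M-u/2)\le2^{-L}(1-2^{-L-8})M.
\]
There are at most $M(rM)^L$ choices of $t$ and $p$, so the total weight is at most
\[
M(rM)^L\Lambda^{-L}\exp(-\gamma2^{-L-8})\le2^{O(L^2)}\exp(-2^{L-9}).
\]
In case 3(c), Lemma~\ref{lem:potential}(b) gives $2^Lt<M$, so $m=t+1\le2^{-L}(1+2^{-3L})M$. The cell is determined by $t$ and the unordered set $A$. So the total weight is at most
\[
M\binom rL\Lambda^{-L}\exp(\gamma2^{-3L})\le2^{4L+1}\left(\frac{\mathrm e}{50}\right)^L\mathrm e=2\mathrm e\left(\frac{16\mathrm e}{50}\right)^L.
\]
As $16\mathrm e<50$, all three bounds tend to $0$ as $r\to\infty$, uniformly in $s$. Hence $|X|\le r^2s^\gamma$.

Finally, every cell has $m\le2^{1-L}M$, and each of its points has at most $L+3$ more nonzero entries than the point of $X_m$ it comes from. Since $L+3\le2(L-1)$, every vector in $X$ has at most $2\log s+1$ nonzero entries.
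\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Here $R\ge\log n$ is large. Take $r=\ceil{8R/\log R}$, and let $\Lambda$ be as in Proposition~\ref{prop:board}. Then $\Lambda=(800+o(1))Q$, and so
\[
\tfrac12\log R\le\log\Lambda\le\log Q+10,\qquad r^3\le\Lambda^4.
\]
Let $k=\floor{\log n/\log\Lambda}-4$. It suffices to prove that $\log D\ge k$, which is trivial if $k\le0$. Otherwise take the board $X$ of height $2^k$ from Proposition~\ref{prop:board}. We have $r|X|\le\Lambda^{k+4}\le n$ and
\[
\frac{2k+2}{r}\le\frac{4\log n}{\log R}\cdot\frac{\log R}{8R}=\frac\lambda2\le\epsilon.
\]
Lemma~\ref{lem:graph} now gives $D(n,\epsilon)\ge2^k$.
\end{proof}

\subsection{Large values of $\epsilon$}

When $\epsilon$ is close to $1$, we can use so few letters that all the counters of a state may be nonzero. We compensate with additional targets, placed so as to cancel the value of a counter.

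\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose first that $\lambda\le5\log\log n$. The value of $Q$ at $\epsilon=\frac12$ is $\log n/(\log\log n\cdot\log\log\log n)$, which is at most $2^{-10}R$ for large $n$. So the result follows from part~(a) and $D(n,\epsilon)\ge D(n,\frac12)$.

Now let $\lambda>5\log\log n$, and put
\[
r=\ceil{4R}+1\le6R,\qquad k=\floor{\frac{\log(n/2)}{\log r}}-1,\qquad s=2^k-1.
\]
Take $r$ disjoint graphs isomorphic to $G(Y_k)$, one \emph{piece} for each letter $a$, and write their vertices as $(a,x)$. Join $(a,s\e_b)$ to $(b,s\e_a)$ for all $a\ne b$. The resulting graph has $r^{k+1}\le n/2$ vertices.

Call a vertex a \emph{target} if it has the form $(c,(s-\tau)\e_a+\tau\e_c)$, where $a\ne c$, $0\le\tau\le s$, and the binary expansion of $\tau$ has at most $k/(r-1)$ ones. We claim that every vertex $(a,x)$ is at distance exactly $2^k$ from some target.

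The entries of $x$ have $k$ binary ones in total. So for some $c\ne a$, the entry $\tau=x_c$ has at most $k/(r-1)$ of them. Consider the target given by $a$, $c$ and $\tau$. By \eqref{eq:dist}, the shortest path to it within pieces $a$ and $c$ has length $(s-\tau)+1+\tau=2^k$. A path that visits a third piece enters and leaves it at different corners, and so has length at least $s+2>2^k$. This proves the claim.

The number $Z$ of targets is at most $r^2\sum_{i\le k/(r-1)}\binom ki\le r^2(\mathrm er)^{k/(r-1)}$. Since $k\log(\mathrm er)\le2\log n$ and $r\le6\log n$,
\[
\log(2Z)\le1+2\log(6\log n)+\frac{2\log n}{4R}\le\lambda
\]
for large $n$. Add $n-r^{k+1}\ge n/2$ new copies of targets, distributed as evenly as possible. Counting the original, each target now has at least $n/(2Z)\ge(1-\epsilon)n$ copies. The resulting $n$-vertex graph is $\epsilon$-distance-uniform with critical distance $2^k$, and $k\ge\log n/\log(6R)-3$.
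\end{proof}

\begin{thebibliography}{99}

\bibitem{alon13}
N.~Alon, E.~D. Demaine, M.~Hajiaghayi, and T.~Leighton.
Basic network creation games.
\emph{SIAM J. Discrete Math.}, 27(2):656--668, 2013.

\bibitem{alvarez17}
C.~\`Alvarez and A.~Messegu\'e.
Network creation games: structure vs anarchy.
arXiv:1706.09132, 2017.

\bibitem{buckley99}
S.~M. Buckley.
Is the maximal function of a Lipschitz function continuous?
\emph{Ann. Acad. Sci. Fenn. Math.}, 24:519--528, 1999.

\bibitem{colding98}
T.~H. Colding and W.~P. Minicozzi II.
Liouville theorems for harmonic sections and applications.
\emph{Comm. Pure Appl. Math.}, 51:113--138, 1998.

\bibitem{fabrikant03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
On a network creation game.
In \emph{Proc. 22nd ACM Symposium on Principles of Distributed Computing}, pages 347--351, 2003.

\bibitem{klavzar97}
S.~Klav\v zar and U.~Milutinovi\'c.
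Graphs $S(n,k)$ and a variant of the Tower of Hanoi problem.
\emph{Czechoslovak Math. J.}, 47:95--104, 1997.

\bibitem{llm19}
M.~Lavrov, P.-S. Loh, and A.~Messegu\'e.
Distance-uniform graphs with large diameter.
\emph{SIAM J. Discrete Math.}, 33(2):994--1005, 2019. arXiv:1703.01477.

\bibitem{misra82}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Sci. Comput. Programming}, 2:143--152, 1982.

\bibitem{schlegel26}
C.~Schlegel.
The price of anarchy in the max-distance network creation game is not constant.
arXiv:2609.17395, 2026.

\bibitem{tessera07}
R.~Tessera.
Volume of spheres in doubling metric measured spaces and in groups of polynomial growth.
\emph{Bull. Soc. Math. France}, 135:47--64, 2007.

\end{thebibliography}

\end{document}
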